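# A short proof of Lusztig's theorem on the unipotent pieces of general linear and symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig proved that the unipotent elements of $GL(V)$ and $Sp(V)$ satisfy eight properties P1–P8 in every characteristic. The hard part is a conjugacy statement for $Sp(V)$ in characteristic 2, which he obtained by a long case analysis. We replace that analysis by one tangent space computation and give a self-contained proof of all eight properties. We also give a short proof of his application to the purity of Springer fibres.

## 1. Introduction

### The theorem

Let $k$ be algebraically closed of characteristic $p\ge0$. Let $G=GL(V)$ or $Sp(V)$, with Lie algebra $\mathfrak g$ and unipotent variety $\mathcal U$.

A cocharacter of $G$ is a grading $V=\bigoplus V_a$. For $Sp(V)$ we always require $\langle V_a,V_b\rangle=0$ when $a+b\ne0$. A grading of $V$ also grades $A=\operatorname{End}V$ and $\mathfrak g$. Put
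$$G_0=G\cap A_{\ge0},\qquad G_j=G\cap(1+A_{\ge j})\quad(j\ge1),\qquad L=G\cap A_0\cong G_0/G_1 .$$

Call the grading *admissible* if, for all $n\ge0$,
$$\dim V_n=\dim V_{-n},\qquad m_n:=\dim V_{-n}-\dim V_{-n-2}\ge0,$$
and, for $Sp(V)$, $m_n$ is even whenever $n$ is even. These are the weight multiplicities of the homomorphisms from $SL_2(\mathbb C)$ to the complex group of the same type as $G$. So Lusztig's set $D_G$ consists of the sequences $\Delta=(G_0,G_1,\dots)$ defined by admissible gradings.

For a $G$-orbit $\tau\subset D_G$ and $\Delta\in\tau$, he defines
$$\tilde H^\tau=\bigcup_{\Delta'\in\tau}G_2^{\Delta'},\qquad H^\tau=\tilde H^\tau\setminus\bigcup_{\tilde H^{\tau'}\subsetneq\tilde H^\tau}\tilde H^{\tau'},\qquad X^\Delta=G_2^\Delta\cap H^\tau .$$
Each $\tilde H^\tau$ is closed, because $G/G_0$ is projective. The finitely many locally closed sets $H^\tau$ are the *unipotent pieces*. Let $\bar X^\Delta$ be the image of $X^\Delta$ in $G_2/G_3$. Point counts refer to a split $\mathbb F_q$-structure for which $\Delta$ is rational.

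**Theorem A** (Lusztig [L, §§1–3]). *For $G=GL(V)$ or $Sp(V)$, in every characteristic, the following hold.*

- **P1.** *The sets $X^\Delta$, $\Delta\in D_G$, partition $\mathcal U$.*
- **P2.** *The piece $H^\tau$ is a fibration over $\tau\cong G/G_0$ with smooth fibres $X^\Delta$. In particular it is smooth.*
- **P3.** *The pieces $H^\tau$ partition $\mathcal U$.*
- **P4.** *$G_3X^\Delta=X^\Delta G_3=X^\Delta$.*
- **P5.** *$|H^\tau(\mathbb F_q)|$ and $|X^\Delta(\mathbb F_q)|$ are polynomials in $q$ with integer coefficients independent of $p$.*
- **P6.** *For $u\in X^\Delta$, the coset $uG_3=G_3u$ lies in the $G_0$-class of $u$. Hence $G_0$-classes in $X^\Delta$ correspond bijectively to $L$-orbits in $\bar X^\Delta$.*
- **P7.** *Let $\gamma$ be an $L$-orbit in $\bar X^\Delta$, and let $\hat\gamma$ be the union of the orbits in $\bar X^\Delta$ whose closures contain $\gamma$. There is a morphism $\rho:\hat\gamma\to\gamma_1$ to a variety $\gamma_1$ such that $\sigma=\rho|_\gamma$ is finite and bijective and $\sigma^{-1}\rho$ is $L$-equivariant.*
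- **P8.** *The $G_0$-classes $\Phi_J$ in $X^\Delta$ are indexed by the subsets $J$ of a finite set $I$. The closure of $\Phi_J$ in $X^\Delta$ is $\bigcup_{J'\subset J}\Phi_{J'}$. There are positive even integers $c_i$ with $|\Phi_J(\mathbb F_q)|=\prod_{i\in J}(q^{c_i}-1)\,|\Phi_\emptyset(\mathbb F_q)|$.*

The inclusion $J'\subset J$ is printed the other way round in [L, 1.2]. The version above is the one proved in [L, 3.14], and the one compatible with the point count.

A variety over $\bar{\mathbb F}_p$ is *pure* if all Frobenius eigenvalues on each $H^n_c(-,\bar{\mathbb Q}_l)$ have complex absolute values $q^{n/2}$. Let $\mathcal B_u$ be the variety of Borel subgroups containing $u$.

**Theorem B** ([L, 5.4(b)]). *Let $k=\bar{\mathbb F}_2$ and let $u\in Sp(V)$ be unipotent. Suppose that the class of $u$ is minimal in its piece, and that each even Jordan block size occurs an even number of times. Then $\mathcal B_u$ is pure.*

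### Previous proofs

Lusztig derives P6 from three intertwined propositions on $G_1$-orbits [L, 3.3–3.11]. Their proof uses two families of auxiliary quadratic forms, a matrix computation in four cases, and an induction in five cases. To identify the pieces he also quotes Spaltenstein's results on closures of classes [S].

Clarke and Premet [CP] proved P1–P5 for all reductive groups, except for the fibration over $G/G_0$ and the smoothness in P2. They use Kempf–Rousseau–Hesselink theory and a theorem of Seshadri, and they do not treat P6–P8. Premet [P] later compared the pieces with an alternative definition. I know of no later proof of the whole of Theorem A.

### What is new

The main novelty is the proof of P6 in §3. In characteristic 2, $\mathfrak{sp}(V)$ has the Frobenius twist of $V$ as a quotient. The Lie algebra acts trivially on this quotient, so the classical tangent space argument with the leading term of $u$ fails. But $1-\operatorname{Ad}u$ acts on the quotient as $u-1$, and this supplies the missing directions.

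A Cayley transform replaces the inductive existence proof in [L, 3.8]. A rank inequality and a specialization argument replace the appeal to [S]. We assume no classification of unipotent classes of $Sp(V)$ and no closure order, in any characteristic.

The framework of Lefschetz operators and forms $b_n$ is Lusztig's, as are the retraction and the recursion in §4. The canonical filtration is Deligne's [D2, 1.6.1]. The quotient of $\mathfrak{sp}(V)$ just mentioned is well known; see [K] for its use with nilpotent cones. Comparison with characteristic 0 is also a theme of [CP]. The proof of Theorem A, in §§2–5, uses no result from these papers without proving it.

## 2. Linear algebra

Fix a grading. In the symplectic case let $T^*$ be the adjoint of $T\in A$. Then $G=\{g:g^*g=1\}$ and $\mathfrak g=\{X:X^*=-X\}$. Equivalently, $X\in\mathfrak g$ means that $\langle Xx,y\rangle$ is symmetric in $x,y$.

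**Lemma 1.** *For $j\ge1$ there is an isomorphism of varieties $\kappa:\mathfrak g_{\ge j}\to G_j$ with $\kappa(X)\equiv1+X \pmod{A_{\ge2j}}$ and $d\kappa_0=\mathrm{id}$. In a graded (symplectic) basis it is given by integer polynomials.*

*Proof.* For $GL(V)$ take $1+X$. For $Sp(V)$, write $V$ as a direct sum of two graded Lagrangians and let $c\in A_0$ be the projection onto one of them. Then $c+c^*=1$.

The map $X\mapsto N=X(1-cX)^{-1}$ is a polynomial automorphism of $A_{\ge j}$, with inverse $N\mapsto N(1+cN)^{-1}$. Moreover
$$(1-cX)^*(N+N^*+N^*N)(1-cX)=X+X^*+X^*(1-c-c^*)X=X+X^* .$$
So $1+N\in G$ if and only if $X\in\mathfrak g$. Put $\kappa(X)=1+N$. ∎

Thus $G_j$ is an affine space with Lie algebra $\mathfrak g_{\ge j}$. Let $\pi:G_2\to\mathfrak g_2$ take $1+N$ to the degree 2 part of $N$. In the coordinates $\kappa$, this is a linear projection. It identifies $G_2/G_3$ with $\mathfrak g_2$, on which $G_0$ acts through $L$.

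Call $\nu\in A_2$ *Lefschetz* if $\nu^n:V_{-n}\to V_n$ is bijective for all $n\ge0$. For such $\nu$ put $K_n=V_{-n}\cap\ker\nu^{n+1}$. Then $V_{-n}=K_n\oplus\nu V_{-n-2}$, so $\dim K_n=m_n$ and
$$V=\bigoplus_{n\ge0}\ \bigoplus_{i=0}^n\nu^iK_n. \tag{1}$$
In particular $\nu$ has $m_n$ Jordan blocks of size $n+1$, and $\nu V_a=V_{a+2}$ for $a\ge-1$.

**Lemma 2.** *Let $\nu$ be Lefschetz and $N\in\nu+A_{\ge3}$.*

(a) *For $j\ge0$ we have $[\nu,A_j]=A_{j+2}$ and $[N,A_{\ge j}]=A_{\ge j+2}$.*

(b) *$N$ is conjugate to $\nu$ under $1+A_{\ge1}$.*

(c) *$V_{\ge a}=\sum_{i\ge\max(0,a)}N^i(\ker N^{2i-a+1})$.*

*Proof.* (a) By the trace pairing, the first equality says that no nonzero $T\in A_{-j-2}$ commutes with $\nu$. Suppose $T$ commutes with $\nu$, and let $x\in K_n$. Then $Tx\in V_{-r}$ with $r>n$, and $\nu^rTx=T\nu^rx=0$. So $Tx=0$, and $T=0$ by (1). The second equality follows by descending induction on $j$.

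(b) If the lowest term of $N-\nu$ is $[\nu,T]$ with $T\in A_j$, $j\ge1$, then conjugation by $1+T$ removes it. Repeat.

(c) By (b) and (1), we may assume that $N=\nu$ is one Jordan block, with basis $\nu^rx$ of degree $2r-n$, $0\le r\le n$. The $i$-th summand is spanned by the $\nu^rx$ with $r\ge\max(i,n+a-i)$. These have degree at least $a$. Conversely, if $2r-n\ge a$, then $\nu^rx$ lies in the summand $i=r$. ∎

Let $E$ be the open set of Lefschetz elements of $\mathfrak g_2$. For $GL(V)$ and an admissible grading, (1) shows that $E$ is one $L$-orbit, with stabilizer $\prod GL(K_n)$. For $Sp(V)$ and $\nu\in E$, define
$$b_n(x,y)=\langle x,\nu^ny\rangle\qquad(x,y\in K_n).$$

**Lemma 3** (for $Sp(V)$, over any field). *The form $b_n$ is nondegenerate. It is symmetric for odd $n$ and alternating for even $n$. For an admissible grading, $\nu\mapsto(b_n)$ gives a bijection from the $L$-orbits in $E$ to the isometry classes of families of such forms of dimensions $m_n$. The stabilizer of $\nu$ is $\prod_n\operatorname{Isom}(b_n)$.*

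*Proof.* Let $x\in K_n$ and $y\in K_{n'}$. Skew-adjointness and comparison of degrees give
$$\langle\nu^ix,\nu^jy\rangle=\begin{cases}(-1)^ib_n(x,y)&\text{if }n=n'=i+j,\\0&\text{otherwise.}\end{cases}\tag{2}$$
So $b_n$ is nondegenerate and $b_n(x,y)=(-1)^{n+1}b_n(y,x)$. For even $n$, we have $b_n(x,x)=\pm\langle\nu^{n/2}x,\nu^{n/2}x\rangle=0$.

Conversely, (1) and (2) construct a graded symplectic space with a skew-adjoint Lefschetz operator from any such family. Isomorphisms between these objects are exactly families of isometries. Finally, graded symplectic spaces with the same graded dimensions are isomorphic. ∎

For both groups, then, $E\neq\emptyset$ exactly when the grading is admissible. In that case $Y=\pi^{-1}(E)$ is open and dense in $G_2$. It depends only on the filtration $(V_{\ge a})$.

By Lemma 2(c), any element of $Y$ determines this filtration. Since two dense open subsets of $G_2$ meet, $\Delta$ determines the filtration too. We therefore identify $\Delta$ with its filtration and write $Y^\Delta$ for $Y$. The orbit $\tau$ of $\Delta$ corresponds to the sequence $(m_n)$.

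**Lemma 4.** *The sets $Y^\Delta$ partition $\mathcal U$. The set $C^\tau=\bigcup_{\Delta\in\tau}Y^\Delta$ consists of the unipotent elements of $G$ with $m_n$ Jordan blocks of size $n+1$ for each $n$.*

*Proof.* Let $u=1+N\in\mathcal U$. A Jordan basis gives a filtration in which $N$ raises degrees by 2 and induces a Lefschetz operator. By Lemma 2(c), this filtration is unique.

In the symplectic case, the same filtration works for $N^*=u^{-1}-1=-N+N^2-\cdots$. By duality, so does the filtration $a\mapsto(V_{\ge1-a})^\perp$. Hence the two coincide. The filtration is therefore an isotropic flag together with its orthogonal complements, and a symplectic basis splits it.

Thus $u$ lies in exactly one $Y^\Delta$. Lemma 2(b) gives its Jordan type. ∎

## 3. The key step

**Proposition 5.** *For $\nu\in E$, all elements of $\pi^{-1}(\nu)$ are $G_0$-conjugate.*

*Proof.* For $GL(V)$ this is Lemma 2(b). Let $G=Sp(V)$, and let
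$$R=\prod_{n\text{ even}}Sp(K_n,b_n)\subset L,\qquad S=RG_1 .$$
The group $R$ fixes $\nu$, so $S$ acts on $\pi^{-1}(\nu)$ by conjugation. Take any $u=1+N$ in this fibre, which is then $G_3u$. The morphism $S\to G_3$, $s\mapsto sus^{-1}u^{-1}$, has differential $D=1-\operatorname{Ad}u$ at the identity. We claim that
$$D(\operatorname{Lie}S)=\mathfrak g_{\ge3}. \tag{3}$$
Given (3), every $S$-orbit contains a nonempty open subset of the irreducible variety $\pi^{-1}(\nu)$. So there is only one orbit.

On $A$ we have $D(T)=[T,N]u^{-1}$. Hence $D(A_{\ge1})=A_{\ge3}$ by Lemma 2(a). Also $D$ commutes with $*$, because $u^*=u^{-1}$. Therefore
$$D(\mathfrak g_{\ge1})\supset\Lambda:=\{T-T^*:T\in A_{\ge3}\}.$$
If $p\ne2$, then $\Lambda=\mathfrak g_{\ge3}$ and (3) follows.

Let $p=2$. For $X\in\mathfrak g$, the function $x\mapsto\langle Xx,x\rangle$ is the square of a linear form. Define $\delta X\in V$ by
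$$\langle Xx,x\rangle=\langle\delta X,x\rangle^2\qquad(x\in V).$$
The map $\delta$ is additive and has three properties.

(i) *It maps $\mathfrak g_{\ge3}$ into $V_{\ge2}$, with kernel $\Lambda$.* For $X\in\mathfrak g_{\ge3}$, the function $\langle Xx,x\rangle$ vanishes on $V_{\ge-1}=(V_{\ge2})^\perp$. For the kernel, consider the matrix $\langle Xe_i,e_j\rangle$ in a graded basis. A symmetric matrix has zero diagonal exactly when it equals $M+M^t$, where $M$ is its strictly upper triangular part.

(ii) *$\delta(DX)=N\,\delta X$.* This holds because $\delta(uXu^{-1})=u\,\delta X$.

(iii) *$\delta(\operatorname{Lie}S)\supset V_{\ge0}$.* The map $t_v:x\mapsto\langle v,x\rangle v$ lies in $\mathfrak g$, and $\delta t_v=v$. If $v\in V_{\ge1}$, then $t_v\in\mathfrak g_{\ge1}$. By (2), $V_0$ is the orthogonal sum of the spaces $\nu^{n/2}K_n$ for even $n$, and $R$ acts on it as the product of their symplectic groups. So for $v\in\nu^{n/2}K_n$, some $X\in\operatorname{Lie}R$ agrees with $t_v$ on $V_0$. As $X$ has degree 0, $\langle Xx,x\rangle$ vanishes on each $V_a$ with $a\ne0$. Hence $\delta X=v$.

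By (ii) and (iii), $\delta(D\operatorname{Lie}S)\supset NV_{\ge0}=V_{\ge2}$. Since $D\operatorname{Lie}S$ also contains $\Lambda$, property (i) gives (3). ∎

## 4. The orbits of $L$ on $E$

Over $k$, a nondegenerate alternating form has a symplectic basis. A nondegenerate symmetric form that is not alternating has an orthonormal basis.

If $G=Sp(V)$ and $p=2$, put
$$I=\{n\text{ odd}: m_n\text{ is even and positive}\}.$$
Otherwise put $I=\emptyset$. By §2, the $L$-orbits in $E$ are the nonempty sets
$$E_J=\{\nu\in E:\ \text{for }n\in I,\ b_n\text{ is non-alternating exactly when }n\in J\},\qquad J\subset I.$$

**Proposition 6.**

(a) *The closure of $E_J$ in $E$ is $\bigcup_{J'\subset J}E_{J'}$.*

(b) *P7 holds with $E$ in place of $\bar X^\Delta$.*

(c) *$|E_J(\mathbb F_q)|=\prod_{n\in J}(q^{m_n}-1)\,|E_\emptyset(\mathbb F_q)|$.*

(d) *$|E(\mathbb F_q)|$ is an integer polynomial in $q$ independent of $p$.*

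*Proof.* Parts (a)–(c) are trivial if $I=\emptyset$. For these parts assume that $G=Sp(V)$ and $p=2$. We use two observations.

First, a symmetric form $b$ over a perfect field of characteristic 2 is uniquely $a+h\otimes h$, with $a$ alternating and $h$ linear: take $h(x)=\sqrt{b(x,x)}$. In even dimension,
$$\det(a+hh^t)=\det a. \tag{4}$$
For invertible $a$ this holds because $h^ta^{-1}h=0$. The general case follows by density.

Second, let $\nu\in E$ and put $\beta(x,y)=\langle x,\nu y\rangle$ on $V_{-1}$. By (2), $(V_{-1},\beta)$ is the orthogonal sum of the spaces $W_n=\nu^{(n-1)/2}K_n$ for odd $n$, and $(W_n,\beta)\cong(K_n,b_n)$.

We may replace each $\beta|_{W_n}$ by any nondegenerate symmetric form, keeping the $W_n$ orthogonal and leaving $\nu$ unchanged on $V_a$ for $a\ne-1$. The new operator is skew-adjoint and still maps $W_n$ bijectively onto $\nu W_n$. So it lies in $E$ and has the same spaces $K_n$ and $W_n$.

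(a) The spaces $K_n$ and $W_n$ form vector bundles over $E$, being kernels and images of maps of constant rank. So the condition that $b_n$ is alternating is closed. This gives one inclusion.

Conversely, let $\nu\in E_{J'}$ with $J'\subset J$. For each $n\in J\setminus J'$, add $t\,h_n\otimes h_n$ to $\beta|_{W_n}$, where $h_n\neq0$ is a linear form on $W_n$. By (4) this defines a family in $E$. It equals $\nu$ at $t=0$ and lies in $E_J$ for $t\ne0$.

(b) For $\gamma=E_J$ we have $\hat\gamma=\bigcup_{J'\supset J}E_{J'}$. Define $r:\hat\gamma\to\gamma$ by replacing $\beta|_{W_n}$ by its alternating part $a$ for each $n\in I\setminus J$. By (4) this is well defined. It is $L$-equivariant and is the identity on $\gamma$.

The new form on $V_{-1}$ is
$$\beta(x,y)+\sum_{n\in I\setminus J}\sqrt{\beta(x_n,x_n)\,\beta(y_n,y_n)},$$
where $x_n,y_n$ are the components of $x,y$ in $W_n$. Its square depends regularly on $\nu$.

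Let $\mathrm{Fr}:\mathfrak g_2\to\mathfrak g_2$ square all matrix entries in a graded symplectic basis. It is finite and bijective, and maps $\gamma$ onto $\gamma$. Then $\rho=\mathrm{Fr}\circ r$ is a morphism $\hat\gamma\to\gamma_1:=\gamma$. We have $\sigma=\mathrm{Fr}|_\gamma$ and $\sigma^{-1}\rho=r$, as required.

(c) Let $f_n$ be the number of nondegenerate forms on $\mathbb F_q^{m_n}$ that are symmetric ($n$ odd) or alternating ($n$ even). Lemma 3 over $\mathbb F_q$ and the orbit–stabilizer formula give
$$|E(\mathbb F_q)|=|L(\mathbb F_q)|\prod_n\frac{f_n}{|GL_{m_n}(\mathbb F_q)|}. \tag{5}$$
The same formula holds for $E_J$ if we count only the forms allowed by $J$. For $n\in I$, (4) shows that there are $q^{m_n}-1$ non-alternating forms for each alternating one. This proves (c).

(d) Formula (5) holds for every $p$. It also holds for $GL(V)$, with $f_n=1$. Let $s_m$ count the nondegenerate symmetric (respectively alternating) forms on $\mathbb F_q^m$. Sorting all forms by their radicals gives
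$$q^{m(m\pm1)/2}=\sum_{d=0}^m\binom md_q s_{m-d}.$$
By induction, $s_m$ is an integer polynomial in $q$ independent of $p$.

So (5) is a quotient of integer polynomials independent of $p$, with monic denominator. Its value at every prime power is an integer. Dividing with remainder and letting $q\to\infty$ shows that the remainder is zero. ∎

## 5. The pieces

It remains to match the sets $C^\tau$ and $Y^\Delta$ with Lusztig's definitions.

**Proposition 7.** *$H^\tau=C^\tau$ and $X^\Delta=Y^\Delta$.*

*Proof.* Let $u=1+N\in G_2^\Delta$ and $\nu=\pi(u)$. Considering the image of $V_{\ge-n}$ modulo $V_{>n}$ gives
$$\operatorname{rank}N^n\ \le\ 2\dim V_{>n}+\operatorname{rank}(\nu^n|_{V_{-n}})\ \le\ 2\dim V_{>n}+\dim V_n=:r_n(\tau).$$
By (1) and Lemma 2(b), $\operatorname{rank}N^n=r_n(\tau)$ for all $n$ if and only if $u\in Y^\Delta$. Thus $G_2^\Delta\cap C^\tau=Y^\Delta$, and it suffices to prove $H^\tau=C^\tau$. Note that the numbers $r_n(\tau)$ determine the Jordan type, hence $\tau$.

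If $C^\tau$ meets some $\tilde H^{\tau'}\subset\tilde H^\tau$, then $r_n(\tau)\le r_n(\tau')\le r_n(\tau)$ for all $n$, so $\tau'=\tau$. This proves $C^\tau\subset H^\tau$. It also shows that different $\tau$ have different sets $\tilde H^\tau$.

For the reverse inclusion, let $u\in G_2^\Delta\setminus Y^\Delta$. We must find $\tau'\ne\tau$ with
$$u\in\tilde H^{\tau'}\subset\tilde H^\tau. \tag{6}$$

Suppose first that $G=GL(V)$ or $p\ne2$. Choose $\tau'$ with $u\in C^{\tau'}$; then $\tau'\ne\tau$. By §§3–4, $C^{\tau'}$ is a single conjugacy class. It is dense in $\tilde H^{\tau'}$, and $\tilde H^\tau$ is closed and $G$-stable. This gives (6).

For $Sp(V)$ with $p=2$, we specialize from characteristic 0. Let $\mathcal O$ be a valuation ring with residue field $k$ and algebraically closed fraction field $K$ of characteristic 0. For example, take the integral closure of the Witt ring $W(k)$ in an algebraic closure of its fraction field. Use a graded symplectic basis to define the groups over $\mathcal O$.

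*Reduction.* If $g\in G(\mathcal O)$ lies in some $\tilde H^{\tau''}(K)$, then its reduction lies in $\tilde H^{\tau''}(k)$. Indeed, take a filtration of type $\tau''$ over $K$ in which $g-1$ raises degrees by 2, and intersect it with $\mathcal O^{\dim V}$. The intersections are direct summands, since finitely generated torsion-free $\mathcal O$-modules are free. Reduction preserves their dimensions, their orthogonality relations, and the condition on $g-1$.

*Lifting.* In the coordinates of Lemma 1, $G_2\setminus Y$ is the zero set of the integer polynomial $f=\prod_n\det(\nu^n:V_{-n}\to V_n)$. Lift the coordinates of $u$ to a point $x$ over $\mathcal O$, and those of some element of $Y^\Delta$ to a point $y$. The polynomial $f(x+t(y-x))\in\mathcal O[t]$ has nonzero reduction, and this reduction vanishes at $t=0$. Factoring it into primitive linear factors shows that it has a root in the maximal ideal. So $u$ lifts to some $\tilde u\in G_2(\mathcal O)$ outside $Y(K)$.

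Over $K$ we already know (6), so $\tilde u\in\tilde H^{\tau'}(K)\subset\tilde H^\tau(K)$ with $\tau'\ne\tau$. Reduction gives $u\in\tilde H^{\tau'}(k)$. Choose $\Delta'\in\tau'$ split by our basis. By Lemma 1, every element of $G_2^{\Delta'}(k)$ lifts to $G_2^{\Delta'}(\mathcal O)\subset\tilde H^\tau(K)$. Reducing again gives $\tilde H^{\tau'}(k)\subset\tilde H^\tau(k)$. ∎

**Proof of Theorem A.** We now know that $X^\Delta=\pi^{-1}(E)$ and $\bar X^\Delta=E$. This gives P4. Lemma 4 gives P1 and P3, and Proposition 5 gives P6.

Put $\Phi_J=\pi^{-1}(E_J)\cong E_J\times\mathfrak g_{\ge3}$. Proposition 6(a)–(c) gives P7 and P8, with $c_n=m_n$. For the counts, note that a rational filtration is split by a grading over $\mathbb F_q$.

For P2, the Jordan type is constant on $H^\tau$. So all kernels, images and sums in Lemma 2(c) have constant dimension there. They form vector subbundles of $H^\tau\times V$, and hence $u\mapsto\Delta$ is a $G$-equivariant morphism to the flag variety $G/G_0$. Local sections of $G\to G/G_0$ trivialize it. Its fibre $X^\Delta$ is open in the affine space $G_2$, so it is smooth.

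Finally, P5 follows from Proposition 6(d), since
$$|X^\Delta(\mathbb F_q)|=q^{\dim\mathfrak g_{\ge3}}|E(\mathbb F_q)|,\qquad |H^\tau(\mathbb F_q)|=|(G/G_0)(\mathbb F_q)|\,|X^\Delta(\mathbb F_q)|. \qquad ∎$$

By P1, elements of $X^\Delta$ that are conjugate under $G$ are conjugate under $G_0$. So the proof also recovers the known classification of unipotent classes of $Sp(V)$, by the Jordan type and the subset $J$ (compare [W], [S]).

## 6. The application to purity

The following lemma uses the method of [DLP], in the iterated form found in [GKM].

For this lemma, $G\subset GL(V)$ may be any connected reductive group over $\bar{\mathbb F}_p$, with a grading given by a cocharacter of $G$. For $j\ge1$, $G_j$ is generated by the root subgroups of degree at least $j$. Leading terms identify $G_j/G_{j+1}$ with $\mathfrak g_j$ and turn commutators into brackets.

**Lemma 8.** *Let $u\in G_2$ have degree 2 part $\nu$. If $[\nu,\mathfrak g_j]=\mathfrak g_{j+2}$ for all $j\ge0$, then $\mathcal B_u$ is pure.*

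*Proof.* By the long exact sequence for $H^*_c$, it suffices to treat the intersection of $\mathcal B_u$ with each of the finitely many $G_0$-orbits on the flag variety. Such an orbit is $G_0/Q$, where $Q=G_0\cap B$ and the Borel subgroup $B$ contains a maximal torus of $L$. Put $\mathfrak b_j=\operatorname{Lie}B\cap\mathfrak g_j$, and for $j\ge1$ put
$$Z_j=\{g\in G_0:g^{-1}ug\in(B\cap G_2)G_{j+2}\},\qquad M_j=Z_j/QG_j .$$
For large $j$, $M_j$ is the intersection we want.

The variety $M_1$ is the closed subset of $L/(L\cap B)$ defined by $\operatorname{Ad}(l^{-1})\nu\in\mathfrak b_2$. The orbit map $L\to\mathfrak g_2$ is smooth, since $[\nu,\mathfrak g_0]=\mathfrak g_2$. So $M_1$ is smooth and projective, and hence pure by Deligne's theorem [D1].

Let $g\in Z_j$. Write $g^{-1}ug=bz$ with $b\in B\cap G_2$ and $z\in G_{j+2}$. Let $\nu_g\in\mathfrak b_2$ be the degree 2 part of $g^{-1}ug$, and let $e(g)$ be the class of $z$ in $\mathfrak g_{j+2}/\mathfrak b_{j+2}$. Both depend regularly on $g$.

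The points of $G_0/QG_{j+1}$ above $gQG_j$ are represented by $gy$ with $y\in G_j$. They are parametrized by the class $x\in\mathfrak g_j/\mathfrak b_j$ of $y$. Such a point lies in $M_{j+1}$ exactly when
$$e(g)+[\nu_g,x]=0\quad\text{in }\mathfrak g_{j+2}/\mathfrak b_{j+2}.$$
The linear part of this equation is surjective, because $\nu_g$ is $L$-conjugate to $\nu$.

So $M_{j+1}\to M_j$ becomes an affine space bundle, of constant rank $d$, after the smooth surjective base change $Z_j\to M_j$. It is therefore smooth with fibres $\mathbb A^d$. Hence $H_c^n(M_{j+1})\cong H_c^{n-2d}(M_j)(-d)$, and purity follows by induction. ∎

**Proof of Theorem B.** Here all $m_n$ are even. Take a graded space $W$ with a Lefschetz operator $\nu_0$ and multiplicities $m_n/2$. Identify $V$ with $W\oplus W^*$ and put $u_0=1+\nu_0\in GL(W)\subset Sp(V)$.

The degree 2 part of $u_0$ on $V$ is $\nu=(\nu_0,-\nu_0^t)$. It is Lefschetz, and $\langle x,\nu x\rangle=0$ for all $x$, since $p=2$. Hence $u_0\in\Phi_\emptyset$. By P8, its class is the unique minimal class in the piece of $u$. So we may assume $u=u_0$.

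Give $V'=W\oplus W^*\oplus k$ the quadratic form $(w,f,t)\mapsto f(w)+t^2$, with $k$ in degree 0. The action on $V'/k=V$ is the standard bijective isogeny $SO(V')\to Sp(V)$. It is the identity on $GL(W)$. It induces a finite bijective morphism between the two varieties $\mathcal B_u$, and hence an isomorphism on cohomology. So we may work in $SO(V')$.

As a $GL(W)$-module,
$$\operatorname{Lie}SO(V')=\operatorname{End}W\oplus\textstyle\bigwedge^2W\oplus\bigwedge^2W^*\oplus W\oplus W^*.$$
This is a quotient of the $GL(W)$-module $\operatorname{End}V'$. The grading and the action of $\nu$ both come from $GL(W)$, and $\nu$ is Lefschetz on $V'$. So Lemma 2(a) gives the hypothesis of Lemma 8. ∎

**Remark.** The factor $R$ in Proposition 5 cannot be dropped. For $p=2$ and Jordan type $(3,3)$, the function $\langle x,Nx\rangle$ descends to a nondegenerate quadratic form on $V/V_{\ge0}$. Conjugation by $G_1$ fixes this form, while $R=Sp_2$ moves it. In this example the centralizer of $u$ does not map onto the connected stabilizer of $\nu$ in $L$. That surjectivity is used in [L, 5.2]; the proof of Theorem B above does not need it.
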